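\documentclass{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{rtheo}{Renewal theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=(\roman*),ref=(\roman*)}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathds 1}
\newcommand{\SA}{\Sigma_A}
\newcommand{\Fa}{\mathcal F_{\alpha}}
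\newcommand{\PF}{\mathcal L}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Renewal theorems via a maximum principle]{Renewal theorems with dependent interarrival times via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short real-variable proof is given of Kombrink's renewal theorem for interarrival times which are H\"older continuous functions on a subshift of finite type. A maximum principle shows that the length of each periodic orbit is an asymptotic period of the renewal function, and a balance equation identifies the limit. The non-lattice, lattice and averaged statements all follow from this one argument. No complex transfer operators, perturbation theory or Fourier analysis are needed. Examples show that the theorem is false if its original hypotheses are taken literally, and the missing uniformity conditions are supplied.
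\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{Renewal theory in symbolic dynamics}
The classical renewal theorem describes the long-run frequency of events which are separated by independent waiting times. In counting problems from fractal and hyperbolic geometry independence is lost, since each waiting time depends on the entire history of a symbolic process. Lalley \cite{Lalley} proved renewal theorems for this situation. Kombrink \cite{Kombrink} extended them to renewal functions of the form
\begin{equation}\label{eq:N}
 N(t,x)\defeq\sum_{n=0}^{\infty}\ \sum_{y:\sigma^ny=x}f_y\bigl(t-S_n\xi(y)\bigr)\,\ee^{S_n\eta(y)},\qquad t\in\R,\ x\in\SA.
\end{equation}
Here $(\SA,\sigma)$ is a mixing subshift of finite type, $\xi$ and $\eta$ are H\"older continuous, and $S_n$ denotes the $n$-th Birkhoff sum. One thinks of $\xi$ as the interarrival time and of $\ee^{\eta}$ as the transition weight. Let $\delta$ be the number for which $\eta-\delta\xi$ has pressure zero, and let $h$, $\nu$ and $\mu$ be the eigenfunction, the eigenmeasure and the invariant Gibbs measure of this potential. Put
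\begin{equation}\label{eq:G}
 G(x)\defeq\frac{h(x)}{\int\xi\dd\mu}\int_{\SA}\int_{\R}\ee^{-\delta s}f_y(s)\dd s\dd\nu(y).
\end{equation}

\begin{rtheo}
Under the regularity conditions of Sec.~\ref{sec:statements} the following hold as $t\to\infty$, uniformly in $x$.
\begin{enumerate}
\item If $\xi$ is non-lattice, then $\ee^{-\delta t}N(t,x)\to G(x)$.
\item If $\xi$ is lattice, then $\ee^{-\delta t}N(t,x)-\widetilde G_x(t)\to0$ for an explicit periodic function $\widetilde G_x$.
\item In both cases $t^{-1}\int_0^t\ee^{-\delta s}N(s,x)\dd s\to G(x)$.
\end{enumerate}
\end{rtheo}

The precise versions are Thms.~\ref{thm:main} and \ref{thm:dRi}. They correspond to \cite[Thms.~3.2 and 3.3]{Kombrink}, where we always refer to the arXiv version of December 2015.

Our hypotheses are not word for word those of \cite{Kombrink}, and they cannot be. There, $y\mapsto f_y(t)$ is assumed to be H\"older continuous for each $t$, with no control in $t$. Under this assumption all three conclusions can fail, even at a single point $x$ (Ex.~\ref{ex:uniform}). We therefore add a mild uniformity condition, which is automatic in the directly Riemann integrable case, and a counterpart for the lattice statement. Sec.~\ref{sec:comparison} lists all the differences and shows by examples why changes are needed. On the other hand, we need neither exponential decay on the negative half-axis nor the assumption $\delta>0$.

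\subsection{The method and earlier work}
The proofs in \cite{Lalley,Kombrink}, and the extension to infinite alphabets in \cite{KK}, go through the Fourier--Laplace transform of $N$. They rest on Pollicott's complex Ruelle--Perron--Frobenius theorem \cite{Pollicott} and on analytic perturbation theory. Fourier inversion and a smoothing argument then settle the non-lattice case, and a separate power series argument settles the lattice case.

Here the only result we quote is the real Ruelle--Perron--Frobenius theorem, which is already needed to define $G$. We integrate $\ee^{-\delta t}N(t,x)/h(x)$ over the window $[t,t+\ell]$ and call the result $W_\ell(x,t)$. The proof has three steps.
\begin{enumerate}[label=(\arabic*)]
\item By bounded distortion, $W_\ell$ is uniformly continuous.
\item If an increment $W_\ell(x,t)-W_\ell(x,t-\tau)$ is nearly maximal, then it is nearly maximal at all preimages of $x$. Along a periodic word of length $\tau$ these increments telescope, so they tend to zero.
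\item If $\ell$ lies in the closed group generated by these lengths, then $W_\ell$ is asymptotically constant. A balance equation gives the constant.
\end{enumerate}

The ideas behind this scheme are classical. Propagating an upper limit through the renewal equation and then using a conservation law is the method of Erd\H os, Feller and Pollard \cite{EFP}, and of Feller's proof of the renewal theorem on the line \cite[Ch.~XI]{Feller}. Kesten \cite{Kesten} proved a renewal theorem for Markov chains on general state spaces by means of a Choquet--Deny lemma; see \cite{KP} for compact state spaces. Closest to step (2) is Mentemeier's short proof \cite{Mentemeier} of that lemma for products of random matrices. It obtains periods of equicontinuous harmonic functions from Perron eigenvalues, using recurrence and martingale convergence. The link between periodic orbits and the lattice property is due to Liv\v sic \cite{Livsic}. What we add is an arrangement in which the maximum principle acts directly on the renewal function. No limiting harmonic function or measure has to be constructed, and one proposition yields (i)--(iii) together with the uniformity in $x$.

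\subsection{Organisation of the article}
Sec.~\ref{sec:prelim} fixes the notation. Sec.~\ref{sec:results} contains the theorems and compares them with their original formulation. The three steps above are carried out in Sec.~\ref{sec:core}, and the theorems are deduced in Sec.~\ref{sec:deduction}. Sec.~\ref{sec:example} verifies Ex.~\ref{ex:uniform} and is not needed for the proofs.

\section{Ruelle--Perron--Frobenius theory and periodic orbits}\label{sec:prelim}

\subsection{Subshifts and H\"older continuous functions}
Let $A$ be a primitive $M\times M$ matrix of zeros and ones, $M\ge2$, and let $\sigma$ be the left shift on
\[
 \SA\defeq\{x\in\{1,\dots,M\}^{\N}\mid A(x_k,x_{k+1})=1\text{ for all }k\}.
\]
The word formed by the first $n$ letters of $x$ is $x|_n$, and $[\omega]$ is the cylinder set of a word $\omega$. For $w\colon\SA\to\R$ and $n\ge0$ put
\[
 S_nw\defeq\sum_{i=0}^{n-1}w\circ\sigma^i,\qquad
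 \osc_nw(y)\defeq\sup_{[y|_n]}w-\inf_{[y|_n]}w,\qquad
 \var_nw\defeq\sup_y\osc_nw(y).
\]
Fix $\alpha\in(0,1)$, and let $\Fa$ be the space of real functions with $|w|_\alpha\defeq\sup_n\alpha^{-n}\var_nw<\infty$. Summing a geometric series gives the bounded distortion estimate
\begin{equation}\label{eq:distortion}
 |S_nw(y)-S_nw(y')|\le\frac{|w|_\alpha}{1-\alpha}\,\alpha^k\qquad\text{whenever }y|_{n+k}=y'|_{n+k}.
\end{equation}
Throughout, $\xi,\eta\in\Fa$, and some Birkhoff sum of $\xi$ is strictly positive. Equivalently, there are $\kappa,c>0$ with
\begin{equation}\label{eq:drift}
 S_n\xi\ge\kappa n-c\qquad\text{for all }n\ge0.
\end{equation}

\subsection{Ruelle's theorem}
For $\varphi\in\Fa$ let $\PF_\varphi w(x)\defeq\sum_{\sigma y=x}\ee^{\varphi(y)}w(y)$, and let $P(\varphi)$ be the topological pressure. By \eqref{eq:drift} there is exactly one $\delta\in\R$ with $P(\eta-\delta\xi)=0$. Ruelle's theorem (\cite[Thm.~1.7]{Bowen}, \cite[Thm.~2.2]{PP}) gives a unique strictly positive $h\in\Fa$ and a unique Borel probability measure $\nu$ with $\PF_{\eta-\delta\xi}h=h$, $\PF^*_{\eta-\delta\xi}\nu=\nu$ and $\int h\dd\nu=1$. It also states that $\PF_{\eta-\delta\xi}^nw\to h\int w\dd\nu$ uniformly for each continuous $w$. We normalise by setting
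\[
 \mathrm d\mu\defeq h\dd\nu,\qquad p\defeq\ee^{\eta-\delta\xi}\frac{h}{h\circ\sigma},\qquad p_n\defeq\exp(S_n\log p),\qquad L\defeq\PF_{\log p}.
\]
Then $\log p\in\Fa$, and for continuous $w$
\begin{equation}\label{eq:RPF}
 L1=1,\qquad\int Lw\dd\mu=\int w\dd\mu,\qquad\Bigl\|L^nw-\int w\dd\mu\Bigr\|_\infty\to0.
\end{equation}
Since $L$ has norm one, the convergence is uniform for $w$ in a relatively compact set of continuous functions. The measure $\mu$ is $\sigma$-invariant and positive on non-empty cylinder sets, and $\int\xi\dd\mu>0$ by \eqref{eq:drift}.

\subsection{The group of periods}
Two functions are \emph{cohomologous} if their difference is $\psi-\psi\circ\sigma$ with $\psi$ continuous. We call $\xi$ \emph{lattice} if it is cohomologous to a function with values in some $a\Z$, and \emph{non-lattice} otherwise. Let $H$ be the closed subgroup of $\R$ generated by
\[
 \{S_q\xi(z)\mid q\ge1,\ \sigma^qz=z\}.
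\]
It depends only on the cohomology class of $\xi$, and $H\ne\{0\}$ by \eqref{eq:drift}. We include the standard proof of the following lemma.

\begin{lemma}[Liv\v sic]\label{lem:livsic}
If $H=b\Z$ with $b>0$, then $\xi$ is cohomologous to a function with values in $b\Z$. In particular, $H=\R$ if $\xi$ is non-lattice.
\end{lemma}
\begin{proof}
Take $x$ with dense forward orbit and put $\Psi(\sigma^nx)\defeq-S_n\xi(x)\in\R/b\Z$. Suppose that $\sigma^nx$ and $\sigma^{n+q}x$ share their first $k\ge1$ letters. Then $\sigma^nx$ shares its first $q+k$ letters with a point of period $q$. By \eqref{eq:distortion}, $S_q\xi(\sigma^nx)$ is within $O(\alpha^k)$ of $b\Z$. Hence $\Psi$ is uniformly continuous, and its extension to $\SA$ satisfies $\xi=\Psi-\Psi\circ\sigma$ modulo $b$. On each sufficiently small cylinder set $\Psi$ takes values in a short arc, so $\Psi$ lifts to a continuous real function.
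\end{proof}

\section{Renewal theorems}\label{sec:results}

\subsection{Regularity conditions and statements}\label{sec:statements}
We assume that $f_y(t)\in\R$ is continuous in $y$ for each $t$ and measurable in $t$ for each $y$. It is then jointly measurable. In \cite{Kombrink} the summands of \eqref{eq:N} carry a further non-negative factor $\chi(y)$ with $\chi\in\Fa$; we regard it as part of $f_y$. Write
\[
 F(y,t)\defeq\ee^{-\delta t}f_y(t),
\]
and let $N^{\rm abs}$ be defined by \eqref{eq:N} with $|f_y|$ in place of $f_y$. The labels (A)--(D) follow \cite{Kombrink}.
\begin{enumerate}[label=(\Alph*)]
\item $F(y,\cdot)$ is Lebesgue integrable for each $y$.
\item $\ee^{-\delta t}N^{\rm abs}(t,x)$ is bounded on $\R\times\SA$.
\item For some $s>0$ we have $\ee^{-\delta t}N^{\rm abs}(t,x)=O(\ee^{st})$ as $t\to-\infty$, uniformly in $x$.
\item One of the following holds.
\begin{enumerate}[label=(D\alph*)]
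\item Each $f_y$ is monotonic.
\item $F$ is \emph{equi directly Riemann integrable}: the family $\{F(y,\cdot)\mid y\in\SA\}$ is equicontinuous at almost every $t$, and
\begin{equation}\label{eq:envelope}
 \sum_{k\in\Z}\sup\{|F(y,t)|\mid y\in\SA,\ k\le t<k+1\}<\infty.
\end{equation}
\item $\displaystyle\lim_{\ell\to0}\limsup_{t\to\infty}\sup_{x\in\SA}\sup_{0\le r\le\ell}\bigl|\ee^{-\delta(t+r)}N(t+r,x)-\ee^{-\delta t}N(t,x)\bigr|=0$.
\end{enumerate}
\item There are $K\ge0$ and a non-negative $b\in L^1(\R)$ with $\var_nF(\cdot,t)\le K\alpha^n+b(t)$ for all $n$ and $t$.
\end{enumerate}
Condition (E) is the uniform version of the H\"older hypothesis. It holds if $t\mapsto|F(\cdot,t)|_\alpha$ is bounded, and also if this function is integrable. It holds without any H\"older estimate if the integrals in (A) have a common integrable majorant.

In the lattice case write $\xi=\zeta+\psi-\psi\circ\sigma$, where $\psi$ is continuous and $\zeta(\SA)\subset a\Z$ with $a>0$. Assume that $\xi$ is not cohomologous to a function with values in a proper subgroup of $a\Z$. The \emph{phase} of $(t,x)$ is the number $\beta(t,x)\in[0,a)$ congruent to $t+\psi(x)$ modulo $a$. If the phase is $\beta$, then $N(t,x)$ involves $F$ only through the functions
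\[
 F_l^\beta(y)\defeq F\bigl(y,al+\beta-\psi(y)\bigr),\qquad l\in\Z.
\]
So it is these functions on which regularity has to be imposed.

\begin{definition}
A set $J\subset[0,a)$ of phases is \emph{regular} if one of the following holds.
\begin{enumerate}[label=(L\arabic*)]
\item $\sup_{\beta\in J,\,l\in\Z}|F_l^\beta|_\alpha<\infty$, and $\sum_{l\ge0}\int|F_l^\beta|\dd\nu$ converges uniformly for $\beta\in J$.
\item $\sum_{l\in\Z}\sup_{\beta\in J}\|F_l^\beta\|_\infty<\infty$, and $\lim_{n\to\infty}\sup_{\beta\in J}\int\osc_nF_l^\beta\dd\nu=0$ for each $l$.
\end{enumerate}
\end{definition}
For a single phase the second half of (L1) follows from (B), as the proof will show. The second half of (L2) then says that each $F_l^\beta$ is continuous $\nu$-almost everywhere.

\begin{theorem}[Renewal theorem]\label{thm:main}
Assume {\rm(A)} and {\rm(B)}.
\begin{enumerate}
\item\label{it:nl} If $\xi$ is non-lattice and {\rm(D)} and {\rm(E)} hold, then $\ee^{-\delta t}N(t,x)\to G(x)$ as $t\to\infty$, uniformly in $x$.
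\item\label{it:l} Let $\xi$ be lattice, with $a$ and $\psi$ as above, and let $J$ be regular. Define the $a$-periodic function
\[
 \widetilde G_x(t)\defeq\frac{a\,h(x)}{\int\xi\dd\mu}\sum_{l\in\Z}\int F_l^{\beta(t,x)}\dd\nu .
\]
Then $\ee^{-\delta t}N(t,x)-\widetilde G_x(t)\to0$ as $t\to\infty$, uniformly over all $(t,x)$ with $\beta(t,x)\in J$. For $J=[0,a)$ there is no restriction on $(t,x)$.
\item\label{it:av} If {\rm(E)} holds, then $t^{-1}\int_0^t\ee^{-\delta s}N(s,x)\dd s\to G(x)$ as $t\to\infty$, uniformly in $x$.
\end{enumerate}
\end{theorem}

Wherever the limit is bounded away from zero, these statements are equivalent to $N(t,x)\sim\ee^{\delta t}G(x)$ and $N(t,x)\sim\ee^{\delta t}\widetilde G_x(t)$. The eigenfunction and eigenmeasure of $\eta-\delta\zeta$ are $C\ee^{-\delta\psi}h$ and $C^{-1}\ee^{\delta\psi}\nu$ for some $C>0$, and $\int\zeta\dd\mu=\int\xi\dd\mu$. Substituting these shows that $\widetilde G_x$ is the function of \cite[Thm.~3.2(ii)]{Kombrink}.

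\begin{theorem}\label{thm:dRi}
Condition {\rm(Db)} implies {\rm(A)}, {\rm(B)}, {\rm(E)} and the first half of {\rm(L2)}. Thus, under {\rm(Db)} alone, Thm.~\ref{thm:main}\ref{it:nl} and \ref{it:av} apply, and \ref{it:l} applies to every $J$ satisfying the second half of {\rm(L2)}. If moreover $|F(y,t)|\le C\ee^{st}$ for $t<0$ and some $C,s>0$, then {\rm(C)} holds.
\end{theorem}

Under (Db), the set $J=[0,a)$ is regular if $F$ is jointly continuous. It is also regular if $\psi$ is locally constant and $f_y$ depends on a fixed finite number of letters of $y$, as in classical and Markov renewal theory. If $\psi$ is locally constant, then every single phase is regular. For Lalley's counting functions we obtain the following.

\begin{corollary}\label{cor:lalley}
Let $\eta=0$ and $f_y=\chi(y)\one_{[0,\infty)}$ with $\chi$ continuous. Then Thm.~\ref{thm:main}\ref{it:nl} and \ref{it:av} apply. Part \ref{it:l} applies with $J=[0,a)$ if $\psi$ is locally constant or if all level sets of $\psi$ are $\nu$-null.
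\end{corollary}
\begin{proof}
Here $\delta>0$, so (Db) holds. Up to a term which tends to zero uniformly as $n\to\infty$, the function $\osc_nF_l^\beta$ is bounded by a multiple of the indicator of $\{|\psi-al-\beta|\le\var_n\psi\}$. The measure of this set tends to zero uniformly in $\beta$ if $\psi$ has no level set of positive measure. If $\psi$ is locally constant, the indicator is not needed for large $n$.
\end{proof}

\subsection{Comparison with the original formulation}\label{sec:comparison}
In \cite[Thm.~3.2]{Kombrink} it is assumed that (A)--(C) hold and that $f_{\cdot}(t)\in\Fa$ for each $t$, with a version of (D) for part (i). Our formulation differs in the following points. The examples use the full shift on $\{1,2\}$. Except in Ex.~\ref{ex:atom} we take $\eta=\xi-\log2$, so that $\delta=1$, $h=1$, $p=1/2$, and $\mu=\nu$ is the uniform Bernoulli measure.

\smallskip
\emph{Uniformity of the H\"older condition.} The proof in \cite{Kombrink} applies an operator on the H\"older space to $y\mapsto\int\ee^{zt}F(y,t)\dd t$. This tacitly requires some control of $F(\cdot,t)$ as $t$ varies, which we provide by (E). Such control cannot be dispensed with.

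\begin{example}\label{ex:uniform}
Let $\xi$ depend on the first letter only and take values in $[1,2]$. It may be lattice ($\xi=1$) or non-lattice (values $1$ and $\sqrt2$). Put $\phi(t)\defeq\ee^{-t}\one_{[0,\infty)}(t)$. Let $l(y)$ be the least $l\ge3$ with $\sigma^ly\in[21^l]$, and set
\[
 F(y,t)\defeq\phi\bigl(t+S_{l(y)}\xi(y)-3l(y)\bigr),
\]
with $F(y,t)\defeq0$ if there is no such $l$. Then $f_{\cdot}(t)$ is locally constant for each $t$, and (A), (B), (C) and (Da) hold. Nevertheless, all three conclusions fail at $x=2111\cdots$. This is verified in Sec.~\ref{sec:example}.
\end{example}

\emph{Regular phases.} The lattice proof in \cite{Kombrink} treats one phase at a time, and it tacitly uses that $\sum_l\ee^{lz}F_l^\beta$ is H\"older continuous. The next two examples show that conditions are needed both for a single phase and for uniformity in the phase. They satisfy (A)--(C) and (E), with $f_y$ independent of $y$.

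\begin{example}\label{ex:atom}
Fix $x$ and let $\lambda$ be the uniform Bernoulli measure. Choose a compact set $Y$ with $\lambda(Y)>0$ which avoids the countable set $\bigcup_{n\ge0}\sigma^{-n}x$. Let $\psi\defeq\frac12\operatorname{dist}(\cdot,Y)$, where two points with a longest common prefix of length $n$ have distance $\alpha^n$. Take $\xi=1+\psi-\psi\circ\sigma$, $\eta=0$ and $f_y=\one_{[0,\infty)}$, so that $\delta=\log2$. For $t=l-\psi(x)$ with $l\in\N$, the number $N(t,x)$ counts the pairs $(n,y)$ with $\sigma^ny=x$ and $n+\psi(y)\le l$. Hence $N(t,x)=2^l-1$, whereas $\ee^{\delta t}\widetilde G_x(t)=2^l(1+\lambda(Y))$. In particular, some assumption on $\psi$ is needed in Cor.~\ref{cor:lalley}.
\end{example}

\begin{example}\label{ex:phase}
Let $\xi=1$ and $\psi=0$. Let $F(y,t)$ equal $1$ at the points $t=l+1/l$, $l\ge2$, and $0$ elsewhere. At $t=l-1+1/l$ we have $N(t,x)=0$ and $\widetilde G_x(t)=1$. If the value at $l+1/l$ is changed to $2^{-l}$, then $[0,1)$ is regular, but still $N(t,x)=0<\widetilde G_x(t)$ at these times. This is why we state the theorem for differences rather than ratios.
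\end{example}

\emph{Condition} (Db). The definition by upper and lower Riemann sums in \cite{Kombrink} implies ours, by Lebesgue's criterion for Riemann integrability. However, it is imposed there on $|F|$, while the proof uses it for $F$. For non-negative $f$ this makes no difference. For signed $f$ it does.

\begin{example}
Let $\xi$ take the values $1$ and $\sqrt2$ according to the first letter. Let $F(y,t)=\pm\one_{[0,1)}(t)$, with the plus sign exactly for $t\in\Z+\sqrt2\,\Z$. Then $N(t,x)=\pm N^{\rm abs}(t,x)$ with the same rule for the sign. Since $\ee^{-t}N^{\rm abs}(t,x)$ has a positive limit, $\ee^{-t}N(t,x)$ has none.
\end{example}

\emph{Condition} (Dc). The version in \cite{Kombrink} says that the upper and lower limits of $\ee^{-\delta t}N(t,x)$ agree, and it leaves $x$ unquantified. At each $x$ it implies ours. We read it uniformly in $x$, which is necessary for a uniform conclusion. If it is assumed at one point only, the proof below gives the conclusion at that point.

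\section{Proofs of the renewal theorems}\label{sec:proofs}

For functions $g$ on $\SA\times\R$ define
\[
 Qg(x,t)\defeq\sum_{\sigma y=x}p(y)\,g\bigl(y,t-\xi(y)\bigr),\qquad
 Ug(x,t)\defeq\sum_{n=0}^\infty Q^ng(x,t)=\sum_{n=0}^\infty\sum_{\sigma^ny=x}p_n(y)\,g\bigl(y,t-S_n\xi(y)\bigr).
\]
Functions on $\R$ are regarded as functions on $\SA\times\R$. The operators $Q$ and $U$ are positive and commute with translations in $t$. The connection with $N$ is
\begin{equation}\label{eq:NU}
 \ee^{-\delta t}N(t,x)=h(x)\,Ug(x,t)\quad\text{and}\quad G(x)=h(x)\,I(g)\qquad\text{for }g(y,t)=\frac{F(y,t)}{h(y)},
\end{equation}
where
\[
 I(g)\defeq\frac1{\int\xi\dd\mu}\int_{\SA}\int_\R g(y,s)\dd s\dd\mu(y).
\]

\subsection{A theorem of Blackwell type}\label{sec:core}
This subsection uses only \eqref{eq:drift}, \eqref{eq:RPF} and $\xi,\log p\in\Fa$. Integrals $\int_u^v$ are oriented, since $\xi$ may take negative values.

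\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{it:local} For $\ell>0$ there is $C_\ell$ such that $U\one_V\le C_\ell$ for all intervals $V$ of length at most $\ell$. Consequently $U|g|$ is bounded if $g$ satisfies \eqref{eq:envelope}, and $\int_t^{t+\ell}Ub(x,s)\dd s\le C_\ell\|b\|_1$ for non-negative $b\in L^1(\R)$.
\item\label{it:balance} If $g$ is measurable and $U|g|$ is bounded, then $g$ is integrable for $\mathrm d\mu\dd s$, and
\begin{equation}\label{eq:balance}
 \int_{\SA}\int_{t-\xi(y)}^tUg(y,s)\dd s\dd\mu(y)=\int_{\SA}\int_{-\infty}^tg(y,s)\dd s\dd\mu(y).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:local} Choose $C_\ell\in\N$ with $S_j\xi>\ell$ for all $j\ge C_\ell$. Starting at $y^0=x$, pick $y^{n+1}\in\sigma^{-1}y^n$ with probability $p(y^{n+1})$. Then $U\one_V(x,t)$ is the expected number of $n$ with $t-S_n\xi(y^n)\in V$. Any two such $n$ differ by less than $C_\ell$, which proves the bound. For the last claim note that $\int_t^{t+\ell}Ub(x,s)\dd s=\int b(r)\,U\one_{[r-\ell,r]}(x,t)\dd r$.

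\ref{it:balance} First let $g$ be integrable. Since $L$ preserves integrals against $\mu$,
\[
 \int_{\SA}\int_{t-\xi(y)}^tw(y,s)\dd s\dd\mu(y)=\int_{\SA}\int_{-\infty}^t(w-Qw)\dd s\dd\mu
\]
for integrable $w$. For $w=\sum_{i<n}Q^ig$ we have $w-Qw=g-Q^ng$, so the right-hand side equals $\int\int_{t-S_n\xi(y)}^tg(y,s)\dd s\dd\mu(y)$. Dominated convergence as $n\to\infty$ gives \eqref{eq:balance}. For general $g$, apply this with $t=R$ to the bounded function $|g|\one_{[-R,R]}$. Its integral is therefore at most $\|\xi\|_\infty\sup U|g|$ for every $R$, so $g$ is integrable.
\end{proof}

To obtain uniformity in the phase later on, we treat a family of functions at once. A family $\mathcal G$ of measurable functions is \emph{admissible} if there are constants $B,K$ and integrable functions $b_0\ge b_1\ge\dots\ge0$ on $\R$ with $\|b_n\|_1\to0$ such that
\begin{equation}\label{eq:adm}
 U|g|\le B,\qquad\var_ng(\cdot,t)\le K\alpha^n+b_n(t),\qquad\int_{\SA}\int_t^\infty|g|\dd s\dd\mu=o(1)
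\end{equation}
for all $g\in\mathcal G$, $n\ge0$ and $t\in\R$. Here and below, $o(1)$ refers to $t\to\infty$ and is uniform in $x\in\SA$ and $g\in\mathcal G$. For a single function the third condition follows from the first, by Lem.~\ref{lem:basic}\ref{it:balance}. Fix an admissible family, and for $\ell>0$ put
\[
 W_\ell(x,t)\defeq\int_t^{t+\ell}Ug(x,s)\dd s,\qquad\gamma(x,t)\defeq\int_t^{t+\ell}g(x,s)\dd s.
\]
Then $W_\ell=U\gamma=\gamma+QW_\ell$ and $|W_\ell|\le U|\gamma|\le B\ell$.

\begin{lemma}\label{lem:equi}
For fixed $\ell$, the functions $W_\ell$, $g\in\mathcal G$, are uniformly equicontinuous on $\SA\times\R$, and $W_\ell=QW_\ell+o(1)$.
\end{lemma}
\begin{proof}
In $t$ they are Lipschitz continuous with constant $2B$. Let $x|_k=x'|_k$ with $k\ge1$, and pair each $y=\omega x\in\sigma^{-n}x$ with $y'=\omega x'\in\sigma^{-n}x'$. By \eqref{eq:distortion} there is $\rho=O(\alpha^k)$, independent of $n$ and $\omega$, such that
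\[
 |S_n\xi(y)-S_n\xi(y')|\le\rho,\qquad|p_n(y)-p_n(y')|\le\rho\,p_n(y').
\]
In the series for $W_\ell(x,t)$ replace the first argument $y$ of $g$ by $y'$. By \eqref{eq:adm} and Lem.~\ref{lem:basic}\ref{it:local} this changes the sum by at most
\[
 \sum_{n\ge0}K\ell\alpha^{n+k}+C_\ell\|b_k\|_1 .
\]
The term belonging to $y$ is now the integral of $s\mapsto g(y',s-S_n\xi(y'))$ against $p_n(y)\one_{[t+r,t+r+\ell]}$, where $|r|\le\rho$. The corresponding term of $W_\ell(x',t)$ is the integral of the same function against $p_n(y')\one_{[t,t+\ell]}$. These weights differ by at most
\[
 p_n(y')\bigl(\rho\one_{[t,t+\ell]}+(1+\rho)\one_V\bigr),
\]
where $V$ is the closed $\rho$-neighbourhood of $\{t,t+\ell\}$. As $U|g|\le B$, the two sums differ by at most $B(\rho\ell+4\rho(1+\rho))$. Both errors tend to zero as $k\to\infty$, which proves equicontinuity.

Finally, comparing $\gamma(x,t)$ with its mean over $[x|_k]$ gives
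\[
 |\gamma(x,t)|\le K\ell\alpha^k+\|b_k\|_1+\frac1{\mu([x|_k])}\int_{\SA}\int_t^\infty|g|\dd s\dd\mu .
\]
Letting $t\to\infty$ and then $k\to\infty$ shows that $W_\ell-QW_\ell=\gamma=o(1)$.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
For $\ell>0$ and $\tau\in H$ we have $W_\ell(x,t)-W_\ell(x,t-\tau)=o(1)$.
\end{lemma}
\begin{proof}
Write $W=W_\ell$. The numbers $\tau$ with this property form a group, which is closed by Lem.~\ref{lem:equi}. So we may assume that $\tau=S_q\xi(z)$ with $\sigma^qz=z$. Put
\[
 D(x,t)\defeq W(x,t)-W(x,t-\tau),\qquad m\defeq\limsup_{t\to\infty}\ \sup_{g,x}D(x,t).
\]
It suffices to prove $m\le0$, since the same argument applies to $-\mathcal G$.

Choose $g_j\in\mathcal G$, $x_j\in\SA$ and $t_j\to\infty$ with $D(x_j,t_j)\to m$. Here and below, $D$ and $W$ are formed with $g_j$ at index $j$. Call such a sequence $(x_j,t_j)$ \emph{extremal}. If $\sigma y_j=x_j$, then $D=QD+o(1)$ gives
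\[
 D(x_j,t_j)\le p(y_j)\,D\bigl(y_j,t_j-\xi(y_j)\bigr)+\bigl(1-p(y_j)\bigr)m+o(1).
\]
Since $\min p>0$, the sequence $(y_j,t_j-\xi(y_j))$ is extremal as well.

By primitivity, after a fixed number of such steps we may assume that every $x_j$ begins with $z_1$. With $\omega\defeq z|_q$, the points
\[
 x_j^i\defeq\omega^ix_j\in\SA,\qquad t_j^i\defeq t_j-S_{iq}\xi(x_j^i)
\]
then form an extremal sequence for each fixed $i$. The points $x_j^i$, $x_j^{i+1}$ and $z$ share their first $iq$ letters. Moreover, $t_j^i-t_j^{i+1}=S_q\xi(x_j^{i+1})=\tau+O(\alpha^{iq})$ by \eqref{eq:distortion}. Thus $(x_j^i,t_j^i-\tau)$ is close to $(x_j^{i+1},t_j^{i+1})$, and Lem.~\ref{lem:equi} yields numbers $\theta_i\to0$, independent of $j$, with
\[
 D(x_j^i,t_j^i)\le W(x_j^i,t_j^i)-W(x_j^{i+1},t_j^{i+1})+\theta_i .
\]
Sum over $i=1,\dots,n$ and let $j\to\infty$. This gives $nm\le2B\ell+\theta_1+\dots+\theta_n$ for all $n$, whence $m\le0$.
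\end{proof}

\begin{proposition}\label{prop:blackwell}
If $\mathcal G$ is admissible and $0<\ell\in H$, then $\displaystyle\int_t^{t+\ell}Ug(x,s)\dd s=\ell\,I(g)+o(1)$.
\end{proposition}
\begin{proof}
For any $r>0$, Lem.~\ref{lem:max} applied to $W_r$ gives
\[
 W_\ell(x,t+r)-W_\ell(x,t)=W_r(x,t+\ell)-W_r(x,t)=o(1).
\]
By Lipschitz continuity in $t$, the left-hand side is $o(1)$ uniformly for $r$ in any bounded subset of $\R$. Hence $W_\ell=QW_\ell+o(1)$ becomes $W_\ell(\cdot,t)=LW_\ell(\cdot,t)+o(1)$. Iterating, $W_\ell(\cdot,t)=L^nW_\ell(\cdot,t)+o(1)$ for each $n$. The functions $W_\ell(\cdot,t)$ form a bounded equicontinuous family, so \eqref{eq:RPF} gives
\[
 W_\ell(x,t)=c(t)+o(1),\qquad\text{where }c(t)\defeq\int W_\ell(y,t)\dd\mu(y).
\]
Now apply \eqref{eq:balance} to $\gamma$, recalling that $U\gamma=W_\ell$. The left-hand side is $c(t)\int\xi\dd\mu+o(1)$. The right-hand side is $\ell\iint g\dd s\dd\mu+o(1)$ by \eqref{eq:adm}. Thus $c(t)=\ell I(g)+o(1)$.
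\end{proof}

\subsection{Proofs of Thms.~\ref{thm:main} and \ref{thm:dRi}}\label{sec:deduction}
From now on $g=F/h$, as in \eqref{eq:NU}. Condition (B) says that $U|g|$ is bounded, and in particular $F$ is bounded. If (E) holds too, then $\{g\}$ is admissible with
\[
 b_n(t)\defeq\|1/h\|_\infty\min\{b(t),\var_nF(\cdot,t)\}.
\]
Indeed, $1/h\in\Fa$, and $\|b_n\|_1\to0$ by continuity of $F(\cdot,t)$ and dominated convergence.

\begin{proof}[Proof of Thm.~\ref{thm:main}\ref{it:av}]
Choose $0<\ell\in H$. Cut $[0,t]$ into intervals of length $\ell$ and a bounded remainder, and apply Prop.~\ref{prop:blackwell}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}\ref{it:nl}]
By Lem.~\ref{lem:livsic} we have $H=\R$. So $\ell^{-1}W_\ell=I(g)+o(1)$ for every $\ell>0$, and we have to show that $Ug=I(g)+o(1)$. Under (Dc) this follows at once by letting $\ell\to0$.

Assume (Da). By (A), each $f_y$ tends to zero at $-\infty$ if $\delta\ge0$, and at $+\infty$ if $\delta<0$. So the positive and negative parts $f_y^\pm$ are all monotonic in the same direction. They inherit (B) and (E). We may therefore assume that $f\ge0$ and that $t\mapsto\ee^{\delta t}Ug(x,t)$ is monotonic. If it is non-decreasing, then
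\[
 \ee^{-|\delta|\ell}\,\ell^{-1}W_\ell(x,t-\ell)\le Ug(x,t)\le\ee^{|\delta|\ell}\,\ell^{-1}W_\ell(x,t).
\]
If it is non-increasing, the same holds with the two windows exchanged. Let $t\to\infty$ and then $\ell\to0$.

Assume (Db). Let $d_\ell(s)$ be the supremum over $y$ of the oscillation of $g(y,\cdot)$ on $(s-2\ell,s+2\ell)$. This function is lower semicontinuous and satisfies \eqref{eq:envelope}, so $\{d_\ell\}$ is admissible. By dominated convergence, $I(d_\ell)\to0$ as $\ell\to0$. Since $|g(y,t)-g(y,s)|\le d_\ell(s)$ for $s\in[t,t+\ell]$, Prop.~\ref{prop:blackwell} applied to $d_\ell$ gives
\[
 \bigl|Ug(x,t)-\ell^{-1}W_\ell(x,t)\bigr|\le\ell^{-1}\int_t^{t+\ell}Ud_\ell(x,s)\dd s=I(d_\ell)+o(1).
\]
Again let $t\to\infty$ and then $\ell\to0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}\ref{it:l}]
The function $\zeta$ is locally constant, satisfies \eqref{eq:drift} and has the same $\mu$-integral as $\xi$. Its group of periods is $H$, which equals $a\Z$ by Lem.~\ref{lem:livsic} and the choice of $a$. Let $\widehat U$ be the operator $U$ formed with $\zeta$ in place of $\xi$ and with the same $p$. Define step functions
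\[
 g^\beta(y,s)\defeq F_l^\beta(y)/h(y)\qquad\text{for }al\le s<a(l+1).
\]
If $\sigma^ny=x$, then $S_n\zeta(y)+\psi(y)=S_n\xi(y)+\psi(x)$ and $S_n\zeta(y)\in a\Z$. Therefore
\[
 \widehat Ug^\beta(x,s)=Ug\bigl(x,al+\beta-\psi(x)\bigr)\qquad\text{for }al\le s<a(l+1),
\]
and likewise for absolute values. Moreover, $h(x)I(g^\beta)=\widetilde G_x(al+\beta-\psi(x))$. So the claim is that
\begin{equation}\label{eq:lattice}
 \widehat Ug^\beta(x,al)-I(g^\beta)\to0\quad\text{as }l\to\infty,\text{ uniformly in }x\in\SA\text{ and }\beta\in J.
\end{equation}
Under (L1) the family $\{g^\beta\mid\beta\in J\}$ is admissible for $\widehat U$, with $b_n=0$. As $\widehat Ug^\beta(x,\cdot)$ is constant on $[al,a(l+1))$, Prop.~\ref{prop:blackwell} with $\ell=a$ is exactly \eqref{eq:lattice}.

Under (L2) fix $R,k\in\N$. For $|l|\le R$ replace $F_l^\beta(y)$ by its supremum, respectively infimum, over $[y|_k]$. For $|l|>R$ replace it by $\pm\sup_{\beta\in J}\|F_l^\beta\|_\infty$. This gives step functions $\overline g^\beta\ge g^\beta\ge\underline g^\beta$. Both new families are admissible by Lem.~\ref{lem:basic}\ref{it:local}, so they satisfy \eqref{eq:lattice}. By (L2), $\sup_{\beta\in J}I(\overline g^\beta-\underline g^\beta)$ is arbitrarily small if first $R$ and then $k$ is large. Positivity of $\widehat U$ now gives \eqref{eq:lattice} for $g^\beta$.
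\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:dRi}]
By \eqref{eq:envelope}, $|F|$ has an integrable majorant which is independent of $y$. This gives (A), and (E) with $K=0$. The first half of (L2) follows from \eqref{eq:envelope} because $\psi$ is bounded, and (B) follows from Lem.~\ref{lem:basic}\ref{it:local}. Under the additional assumption, $|g(y,t)|\le C'\ee^{st}$ for all $t$. Then \eqref{eq:drift} gives $U|g|(x,t)\le C'\ee^{st}\sum_n\ee^{-s(\kappa n-c)}$, which is (C).
\end{proof}

\subsection{Verification of Ex.~\ref{ex:uniform}}\label{sec:example}
Here $g=F$ and $\ee^{-t}N=UF$. If $l(y)=l$, then $f_y=\ee^\theta\one_{[\theta,\infty)}$ with $\theta=3l-S_l\xi(y)\ge l$. The set $\{l(y)=l\}$ is open and closed, and its measure is at most $2^{-l-1}$. It follows that $f_\cdot(t)$ is locally constant, that (A), (C) and (Da) hold, and that $G\le\sum_{l\ge3}2^{-l-1}=1/8$. For $\xi=1$ we also get $\widetilde G_x\le1/4$.

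Let $x=2111\cdots$, let $\omega$ be a word of length $l\ge3$, and let $3\le j<l$. The relation $\sigma^j(\omega x)\in[21^j]$ can only hold if the block $21^j$ lies inside $\omega$, so it holds for a proportion of at most $2^{-j-1}$ of the words $\omega$. Hence $l(\omega x)=l$ for at least $7/8$ of them, and
\[
 UF(x,t)\ge\tfrac78\sum_{l\ge3}\phi(t-3l).
\]
The right-hand side is at least $7/8$ at the times $t=3l$, and its mean value tends to $7/24>1/8$. So all three conclusions fail at $x$.

It remains to check (B). Put $T(y,t)\defeq(\sigma y,t+\xi(y))$ and $u_l(y,t)\defeq\one_{[21^l]}(y)\phi(t-3l)$. Then $F\le\sum_{l\ge3}u_l\circ T^l$. Since $Q(u\circ T)=u$ for every $u$,
\[
 UF\le\sum_{l\ge3}\sum_{i=1}^lu_l\circ T^i+\sum_{l\ge3}Uu_l .
\]
We use repeatedly that $\sum_l\phi(s-3l)\le2$ for all $s$.

Evaluate the first sum at $(y,t)$. Only terms with $i\le l\le t$ can be non-zero. Those with $l\le t/4$ contribute at most $t^2\ee^{-t/4}$. For the others, $\sigma^iy$ starts with a $2$ followed by more than $t/4$ ones. This happens for at most four values of $i\le t$, and each of them contributes at most $2$.

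In the second sum, the terms $u_l$ add up to at most $2$. For $1\le n\le l+1$ we have
\[
 Q^nu_l(y,t)\le2^{-n}\phi(t-s_n-3l),
\]
where $s_n$ is the value of $S_n\xi$ on $[21^{n-1}]$. So the terms $Q^nu_l$ with $1\le n\le l$ add up to at most $2\sum_n2^{-n}$. Those with $n>l$ add up to at most $\sum_l2^{-l-1}\sup U\phi$, which is finite by Lem.~\ref{lem:basic}\ref{it:local}. Hence $UF$ is bounded. \qed

\end{document}
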